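\documentclass[a4paper,12pt]{article}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ct}{ct}

\begin{document}
\title{Orthogonal Determinants of $\GL_n(q)$ modulo $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be any prime power and let $\chi$ be an irreducible orthogonal character of $\GL_n(q)$ of even degree. We show that $\det(\chi)\equiv\pm1 \pmod 4$ and determine the sign. It is $+1$ whenever $4$ divides $\chi(1)$. This sharpens Hoyer's theorem that $\det(\chi)$ is odd for odd $q$, and the modulus $4$ cannot be replaced by $8$. The resulting refinement of Parker's conjecture is also proved for $\SL_n(q)$, for the symmetric groups and for solvable groups. For arbitrary finite groups we reduce it to quasisimple groups.
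\end{abstract}

\section{Introduction}
Let $G$ be a finite group and let $\Irr^+(G)$ be the set of its irreducible characters of even degree and Frobenius--Schur indicator $+1$. Let $\chi\in\Irr^+(G)$ and $K=\Q(\chi)$. The determinants of all non-zero invariant forms on representations affording $\chi$ come from a single class $\det(\chi)\in K^\times/(K^\times)^2$, the \textit{orthogonal determinant} of $\chi$, see \cite{NebeDet}. The \textit{discriminant} of $\chi$ is $\disc(\chi):=(-1)^{\chi(1)/2}\det(\chi)$.

From computations with finite simple groups, Richard Parker conjectured that $\det(\chi)$ is always \textit{odd}, that is, of even valuation at every dyadic prime of $K$, see \cite[Conjecture 1.3]{NebeDisc}. Nebe proved this for solvable groups in loc.\ cit. Hoyer proved it for the symmetric groups \cite{HoyerSym} and for $\GL_n(q)$ with $q$ odd \cite{HoyerGL}, where she also gave formulas for $\det(\chi)$. For $\SL_2(q)$, $\SL_3(q)$ and $\mathrm{SU}_3(q)$ the determinants are listed in \cite{BraunNebe} and \cite{HoyerNebe}.

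Oddness rules out only the most ramified quadratic extensions of a dyadic field. The purpose of this paper is to determine the ramification completely. Let $d$ be a square class of $K$, let $\epsilon=\pm1$, and let $\mathfrak p$ be a dyadic prime. We say that $d\equiv\epsilon\pmod 4$ \textit{at} $\mathfrak p$ if $d$ has a representative in $\epsilon+4\mathcal O_{\mathfrak p}$. This holds if and only if $\mathfrak p$ is unramified in $K(\sqrt{\epsilon d})$, see \cite[\S63]{OMeara}. We omit $\mathfrak p$ if the congruence holds at all dyadic primes. For $K=\Q$ it is the usual congruence for the squarefree integer in $d$. We study the following property of $G$.
\begin{enumerate}[label=(S)]
\item For every $\chi\in\Irr^+(G)$ and every dyadic prime $\mathfrak p$ of $\Q(\chi)$, at least one of $\det(\chi)$ and $\disc(\chi)$ is $\equiv1\pmod 4$ at $\mathfrak p$.
\end{enumerate}
Property (S) implies that $\det(\chi)$ is odd. It also constrains the odd primes: if $\chi$ is rational and $4\mid\chi(1)$, then the squarefree integer in $\det(\chi)$ has an even number of prime factors $\equiv3\pmod4$. Nebe and Parker \cite{NebeParker} showed that $\mathfrak p$ is unramified in $K(\sqrt{\disc(\chi)})$ if the reduction of $\chi$ modulo $\mathfrak p$ is orthogonally stable. Their criterion does not apply when the reduction has a trivial constituent.

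Our main result, Theorem \ref{Main}, gives $\det(\chi)$ modulo $4$ for every $\chi\in\Irr^+(\GL_n(q))$ and every prime power $q$. There are three situations:
\begin{enumerate}[label=(\roman*)]
\item If $4\mid\chi(1)$, then $\det(\chi)\equiv1\pmod4$.
\item If $\chi(1)\equiv2\pmod4$, $q$ is odd, and $\chi$ lies in the principal series of a character of $2$-power order, then $\det(\chi)\equiv\pm1\pmod4$, with a sign that can be read off from at most three hooks of a partition.
\item In all remaining cases $\det(\chi)\equiv-1\pmod4$.
\end{enumerate}

For odd $q$ we pass to Iwahori--Hecke algebras and then to symmetric groups, as in \cite{HoyerGL}. For the symmetric groups we take from \cite{HoyerSym} the idea of combining the James--Murphy formula with the removal of a hook of maximal $2$-power length. We replace the case analysis of that paper by one commutator computation, which also detects the residue modulo $4$. For even $q$ we restrict to the mirabolic subgroup and compute the angle between two Whittaker vectors.

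We then deduce (S) for $\SL_n(q)$, prove it for solvable groups, and reduce it to quasisimple groups. We do not prove (S), or Parker's conjecture, for all finite groups.

\section{Quadratic spaces at dyadic primes}
Fix an arbitrary embedding $\overline{\Q}\to\overline{\Q}_2$. It selects a dyadic prime $\mathfrak p$ in each number field, and every dyadic prime arises from some embedding. Let $v$ be the $2$-adic valuation and let $F_0$ be the field generated over $\Q_2$ by the roots of unity of odd order. For a character $\chi$, the field $F_0(\chi)$ is the maximal unramified extension of $\Q(\chi)_{\mathfrak p}$. Hence
\[ d\equiv\epsilon\pmod4\ \text{ at }\mathfrak p\quad\Longleftrightarrow\quad \epsilon d\text{ is a square in }F_0(\chi). \]

Throughout, $F$ is a finite extension of $F_0$. Its Brauer group is trivial \cite[Chapter XII, \S1]{Serre}, so every character with values in $F$ is afforded by a module over $F$. Quadratic spaces are non-degenerate, and equations between their determinants are read in $F^\times/(F^\times)^2$. If $\dim X$ is even, we put $\disc(X):=(-1)^{\dim X/2}\det(X)$. This invariant is unchanged by scaling the form, multiplicative on orthogonal sums, and trivial on hyperbolic spaces.

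\begin{lemma}\label{Basic}
Let $X$ and $Y$ be quadratic spaces over $F$.
\begin{enumerate}[label=(\roman*)]
\item If $z$ is an invertible skew-adjoint endomorphism of $X$, then $\dim X$ is even and $\det(X)=\det(z)$. If moreover $z^2=-1$, then $\det(X)=1$.
\item Let a finite group $A$ act on $X$ by isometries. The isotypic components which are not self-dual add up to a hyperbolic orthogonal summand. If $|A|$ is odd, this summand is $(X^A)^\perp$.
\item If $\dim X$ is even, then $\det(X\otimes Y)=\det(X)^{\dim Y}$ and $\disc(X\otimes Y)=\disc(X)^{\dim Y}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The product of a Gram matrix with $z$ is alternating, so its determinant is a square. If $z^2=-1$, the eigenvalues $\pm\sqrt{-1}$ have equal multiplicities. (ii) The form pairs each component with its dual. If $|A|$ is odd, then $F$ splits $A$ and only the trivial irreducible character is real. (iii) Diagonalize $Y$.
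\end{proof}

Let $\chi\in\Irr^+(G)$ be afforded by the $FG$-module $V$. Then $V$ carries an invariant symmetric form, unique up to a scalar. By \cite{NebeDet}, the class $\det(\chi)$ is represented by the determinant on $V$ of a skew element of $\Q G$ acting invertibly. So Lemma \ref{Basic}(i) shows that $\det(V)$ is the image of $\det(\chi)$.

\section{Orthogonal determinants of Iwahori--Hecke algebras modulo $4$}
For a partition $\lambda\vdash n$, let $\chi_\lambda$ be the corresponding character of $\mathfrak S_n$ and let $f_\lambda$ be its degree. For $i\geq1$ put
\[ c_i(\lambda):=\left\lfloor |\core_{2^i}(\lambda)|/2^i\right\rfloor . \]
The number of hooks of $\lambda$ of length divisible by $2^i$ is $\lfloor n/2^i\rfloor-c_i(\lambda)$, see \cite[Section 2.7]{JamesKerber}. The hook formula therefore gives
\begin{equation}\label{Val}
v(f_\lambda)=\sum_{i\geq1}c_i(\lambda).
\end{equation}

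Fix $N\geq n$. We encode a partition by its set of \textit{beads} $\{\lambda_i+N-i\mid 1\leq i\leq N\}$. The other non-negative integers are its \textit{gaps}. A hook of length $j$ is a bead $y+j$ together with a gap $y$, and its leg length is the number of beads in between. Two rim hooks of length $j$ share a box if and only if their beads have distance less than $j$.

\begin{definition}\label{Eps}
If $f_\lambda\not\equiv2\pmod4$, set $\epsilon(\lambda):=1$. Otherwise there is a unique $i$ with $c_i(\lambda)=1$. Let $H:=2^{i-1}$ and $\nu:=\core_{2H}(\lambda)$, so that $2H\leq|\nu|<4H$.
\begin{enumerate}[label=(\roman*)]
\item If $\nu$ has no hook of length $3H$, set $\epsilon(\lambda):=(-1)^k$, where $k$ is the number of unordered pairs of rim hooks of $\nu$ of length $H$ that share a box.
\item If $\nu$ has a hook of length $3H$, then it has exactly two hooks of length $H$. If $\ell_1,\ell_2$ are their leg lengths, set $\epsilon(\lambda):=(-1)^{1+\ell_1+\ell_2}$.
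\end{enumerate}
\end{definition}
To justify (ii), let $y+3H$ be a bead and $y$ a gap of $\nu$. As $\nu$ is a $2H$-core, $y+H$ is a bead and $y+2H$ is a gap. This gives two hooks of length $H$. Since $|\nu|<4H$, no further hook has length divisible by $H$.

\begin{example}
For $\lambda=(2,1),(2,2),(3,1,1),(5,2)$ we find $\epsilon(\lambda)=-1,-1,1,-1$. The orthogonal determinants are $3,3,5,3$.
\end{example}

\subsection{Symmetric groups}
Let $g_\lambda$ be the Gram determinant of the Specht module in its standard basis. It represents $\det(\chi_\lambda)$ when $f_\lambda$ is even.

\begin{proposition}[see \cite{JamesMurphy} and {\cite[Section 2]{HoyerSym}}]\label{JM}
We have
\[ g_\lambda=\prod_\mu\left(\frac{x'-y}{y'-y}\right)^{\pm f_\mu}, \]
where $\mu$ runs over the partitions of $n$ obtained from $\lambda$ by moving two beads $x',y'$ to gaps $x,y$ with $x>x'>y'>y$.
\end{proposition}

We rewrite this formula with operators. Let $\Lambda$ be the exterior algebra over $\F_2$ on generators $e_0,e_1,\dots$, and let $e_\lambda\in\Lambda^N$ be the product of the $e_x$ over the beads $x$ of $\lambda$. Let $P_k$ be the derivation with $P_k(e_x)=e_{x+k}$. It adds a hook of length $k$ in all possible ways. In characteristic $2$ the square of a derivation is a derivation, so $P_k^2=P_{2k}$. By the branching rule,
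\[ R_n:=\sum_{\lambda\vdash n}f_\lambda e_\lambda=P_1^ne_\emptyset . \]

Let $u:\Q_{>0}^\times\to\F_2$ be a homomorphism. Define a linear map $a$ on $\Lambda^2$ by
\[ a(e_xe_y):=\sum_{0<j<x-y}u(j)\,e_{x-j}e_{y+j}\qquad(x>y). \]
Let $A$ act on a monomial of $\Lambda^N$ by applying $a$ to each unordered pair of factors and adding the results. Proposition \ref{JM} says that
\[ D_n:=\sum_{\lambda\vdash n}u(g_\lambda)e_\lambda=AR_n. \]
Assume $n\geq2$, and let $M=2^r=2H$ satisfy $M\leq n<2M$. Since $R_n=P_MR_{n-M}$, we obtain
\begin{equation}\label{Rec}
D_n=P_MD_{n-M}+[A,P_M]R_{n-M}.
\end{equation}
We need two choices of $u$. One is $v$, reduced modulo $2$. The other is $s$, defined by $s(2^km):=(m-1)/2 \bmod 2$ for odd $m$.

\begin{lemma}\label{Comm}
Let $\mu\vdash n-M$. Compute modulo the span of those $e_\lambda$ for which $\lambda$ arises from $\mu$ by adding a hook of length $M$. For $u=v$ we have $[A,P_M]e_\mu=0$. For $u=s$, the element $[A,P_M]e_\mu$ is the sum of the monomials obtained from $e_\mu$ by one of the replacements
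\begin{enumerate}[label=(\alph*)]
\item $e_xe_y\mapsto e_{x+H}e_{y+H}$, where $0<x-y<H$,
\item $e_xe_y\mapsto e_{x-H}e_{y+3H}$, where $H<x-y<3H$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $A$ is the composite of the comultiplication $\Lambda^N\to\Lambda^2\otimes\Lambda^{N-2}$, the map $a\otimes1$, and the multiplication. The first and last of these commute with $P_M$. So $[A,P_M]$ acts by applying $[a,P_M]$ to each pair of factors.

Let $x>y$ be beads of $\mu$. Put $d:=x-y$ and $E_j:=e_{x+M-j}e_{y+j}$. Then $E_j=E_{d+M-j}$ and $P_M(e_xe_y)=E_0+E_M$. From the definition,
\begin{align*}
a(E_0)&=\sum_{0<j<d+M}u(j)E_j,\\
a(E_M)&=\sum_{\min(d,M)<j<\max(d,M)}u(|j-M|)E_j,\\
P_Ma(e_xe_y)&=\sum_{0<j<d}u(j)E_j+\sum_{M<j<d+M}u(j-M)E_j.
\end{align*}
The term $E_d=E_M=e_xe_{y+M}$ adds a hook of length $M$ and may be discarded. What remains of $[a,P_M](e_xe_y)$ is
\[ \sum_{d<j<d+M,\ j\neq M}\bigl(u(j)+u(|j-M|)\bigr)E_j . \]
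If one of these terms gives a non-zero monomial $e_\lambda$, then $y+j$ is a bead and $y$ is a gap of $\lambda\vdash n$. So only the terms with $j<2M$ matter.

For such $j\neq M$ we have $v(j)=v(j-M)$, which settles the case $u=v$. If $H\nmid j$, the odd parts of $j$ and $j-M$ are congruent modulo $4$. Hence $s(j)+s(|j-M|)$ is $1$ for $j<M$ and $0$ for $j>M$. The only exceptions are $j=H$, where it is $0$, and $j=3H$, where it is $1$. Now $\sum_{d<j<M}E_j=0$, because the terms cancel under $j\mapsto d+M-j$ and a fixed term is zero. This leaves $E_H$ if $d<H$, and $E_{3H}$ if $H<d<3H$.
\end{proof}

\begin{theorem}\label{Sym}
If $f_\lambda$ is even, then $\det(\chi_\lambda)\equiv\epsilon(\lambda)\pmod4$. In particular, $\mathfrak S_n$ satisfies \textup{(S)}.
\end{theorem}
\begin{proof}
We show by induction on $n$ that $v(g_\lambda)$ is even and $(-1)^{s(g_\lambda)}=\epsilon(\lambda)$, by comparing the coefficients of $e_\lambda$ in \eqref{Rec}.

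Adding a hook of length $M$ to a partition of $n-M$ changes none of the $c_i$. Only partitions $\mu$ with $f_\mu$ odd occur in $R_{n-M}$, so by \eqref{Val} the terms discarded in Lemma \ref{Comm} do not involve $e_\lambda$. Suppose that $\lambda$ arises from such a $\mu$ by (a) or (b). Then $\lambda$ and $\mu$ have the same $H$-core, so $c_i(\lambda)=0$ for $i<r$ and $v(f_\lambda)=c_r(\lambda)\leq1$. Thus the commutator can contribute to $e_\lambda$ only if $\lambda$ is an $M$-core with $f_\lambda\equiv2\pmod4$.

If $\lambda$ has a hook of length $M$, this hook is unique. Let $\mu$ be the result of removing it. Then $f_\mu$ is even and $\epsilon(\mu)=\epsilon(\lambda)$. Equation \eqref{Rec} gives $u(g_\lambda)=u(g_\mu)$ for $u=v,s$, and we are done by induction.

Now let $\lambda$ be an $M$-core. Then $v(g_\lambda)$ is even, and $s(g_\lambda)=0$ if $4\mid f_\lambda$. It remains to treat $f_\lambda\equiv2\pmod4$. Here $H$ is the number in Definition \ref{Eps} and $\nu=\lambda$. By \eqref{Val}, every $\mu\vdash n-M$ with the same $H$-core as $\lambda$ has odd degree. So $s(g_\lambda)$ is the parity of the total number of replacements (a) and (b) that produce $\lambda$.

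Those of type (a) correspond to the pairs of hooks of length $H$ whose beads have distance less than $H$. Those of type (b) require a hook of length $3H$. This proves the claim in case (i) of Definition \ref{Eps}.

In case (ii), let $y$ be the gap of the hook of length $3H$. The two hooks of length $H$ have beads $y+H$ and $y+3H$, so type (a) does not occur. The replacements of type (b) correspond to the beads $z$ of $\lambda$ such that $y<z<y+2H$ and $z+H$ is a gap. One of them is $y+H$. For $y<z_0<y+H$, no hook of length $H$ lies in the class of $z_0$ modulo $H$. This class therefore contains one such $z$ if $z_0$ is a bead and $z_0+2H$ is a gap, and none otherwise. Moreover, if $z_0+2H$ is a bead, so is $z_0$. The total is $1+\ell_1-\ell_2$, where $\ell_1$ and $\ell_2$ count the beads in the open intervals $(y,y+H)$ and $(y+2H,y+3H)$.
\end{proof}

\subsection{Deformation}
Let $q$ be an odd prime power and put $[k]_x:=(x^k-1)/(x-1)$. Let $S_\lambda$ be the simple module labeled by $\lambda$ of the Iwahori--Hecke algebra of $\GL_n(q)$, with its invariant form. For a standard tableau $t$ of shape $\lambda$, let $\ct_t(k)$ be the content of the box containing $k$.

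We use the following description from \cite[Section 4]{HoyerGL}. Every standard tableau is reached from the row-reading tableau $t_\lambda$ by steps $t\mapsto t'=(k,k+1)t$ with $c:=\ct_t(k)-\ct_t(k+1)-1\geq1$. There are polynomials $a_t$ such that $a_{t_\lambda}=1$ and $a_{t'}=x[c]_x[c+2]_x\,a_t$ for each step. If $f_\lambda$ is even, then
\[ \det(S_\lambda)=\prod_ta_t(q),\qquad \det(\chi_\lambda)=\prod_ta_t(1). \]

\begin{proposition}\label{Hecke}
If $f_\lambda$ is even, then $\det(S_\lambda)=\epsilon(\lambda)$ over $F_0$.
\end{proposition}
\begin{proof}
We first show that
\[ q[c]_q[c+2]_q=q^{c+1}c(c+2)\quad\text{in }F_0^\times/(F_0^\times)^2 . \]
If $c$ is odd, both sides are $\equiv-1\pmod 4$, since $[c]_q[c+2]_q=[c+1]_q^2-q^c$. If $c=2k$, the left side is $q(q+1)^2[k]_{q^2}[k+1]_{q^2}$. As $8\mid q^2-1$, we have for all $m\geq1$ that
\[ \frac{[m]_{q^2}}{m}=\sum_{j\geq1}\binom{m-1}{j-1}\frac{(q^2-1)^{j-1}}{j}\in1+4\mathbb Z_2 , \]
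and the claim follows.

Put $\omega(t):=\sum_kk\ct_t(k)$. Each step increases $\omega$ by $c+1$, so $a_t(q)=q^{\omega(t)-\omega(t_\lambda)}a_t(1)$ up to squares. The sum $\sum_t\ct_t(k)$ is the trace of the Jucys--Murphy element $\sum_{j<k}(j,k)$, which is $(k-1)\chi_\lambda((1,2))$. Hence $\sum_t\omega(t)$ is even, and so is $f_\lambda\,\omega(t_\lambda)$. We conclude that $\det(S_\lambda)=\det(\chi_\lambda)$ over $F_0$, and apply Theorem \ref{Sym}.
\end{proof}

\section{Orthogonal determinants of $\GL_n(q)$ modulo $4$}
We write $G_n:=\GL_n(q)$ and denote parabolic induction by $\times$. The following facts can be found in \cite{Green} and \cite{Zelevinsky}.

Each cuspidal module $\sigma$ of $G_d$ and each $\lambda\vdash k$ determine a simple $G_{dk}$-module $V(\sigma,\lambda)$, with dual $V(\sigma^*,\lambda)$. For fixed $\sigma$ these multiply by the Littlewood--Richardson rule. The simple $G_n$-modules are the products $\prod_\sigma V(\sigma,\lambda_\sigma)$ over distinct cuspidal modules. With $Q_\sigma:=q^d$, such a product has dimension
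\begin{equation}\label{Deg}
\prod_{i=1}^n(q^i-1)\cdot\prod_\sigma\frac{Q_\sigma^{\,n(\lambda_\sigma)}}{\prod_h(Q_\sigma^h-1)},
\end{equation}
where $n(\lambda)=\sum_i(i-1)\lambda_i$ and $h$ runs over the hook lengths of $\lambda_\sigma$. The character values lie in a field generated by roots of unity of order prime to $q$. All Schur indices are $1$, so self-dual simple modules are orthogonal.

\subsection{Odd characteristic}
Let $q$ be odd. For later use we allow $G$ to be $\GL_n(q)$ or $\SL_n(q)$ in the first two cases below. Let $T$ and $U$ be its subgroups of diagonal and of upper unitriangular matrices. Let $\chi\in\Irr^+(G)$ be afforded by $V$ over $F=F_0(\chi)$. By Lemma \ref{Basic}(ii), $\dim V^U$ is even and
\begin{equation}\label{Cond}
\disc(V)=\disc(V^U).
\end{equation}
If $V^U\neq0$, the characters of $T$ occurring in $V^U$ form one $\mathfrak S_n$-orbit. We choose one of them, call it $\theta$, and say that $\chi$ lies in the \textit{principal series} of $\theta$.

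\subsubsection*{Case 1: $V^U=0$, or $|\theta|$ is not a power of $2$}
The largest subgroup of odd order of $TU$ fixes no non-zero vector. So $V$ is hyperbolic and $\disc(V)=1$.

\subsubsection*{Case 2: $|\theta|$ is a power of $2$ and $|\theta|\geq4$}
Sorting the characters of $T$ by their kernels decomposes $V^U$ orthogonally over $F$. On each summand some element of $T$ has square $-1$, and is therefore skew-adjoint. Thus $\det(V^U)=1$ by Lemma \ref{Basic}(i).

In this case $q\equiv1\pmod4$, so $v([k]_q)=v(k)$ for all $k$. For $G=\GL_n(q)$, the dimension of $V$ is a power of $q$ times $\prod_{i\leq n}[i]_q/\prod_h[h]_q$, while $\dim V^U=n!/\prod_hh$. So $\dim V/\dim V^U$ is a $2$-adic unit. The same holds for $\SL_n(q)$, because the constituents of a restricted simple module are conjugate under diagonal matrices and so have the same ratio. Hence $\dim V\equiv\dim V^U\pmod4$, and \eqref{Cond} gives $\det(V)=1$.

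\subsubsection*{Case 3: $|\theta|\leq2$ and $G=\GL_n(q)$}
Let $\sgn$ be the quadratic character of $\F_q^\times$ and let $V_\lambda:=V(1,\lambda)$ be the unipotent module. Then $V=V_\lambda\times V(\sgn,\mu)$ for two partitions $\lambda,\mu$, one of which may be empty. Its character is rational and is denoted by $\chi_{(\lambda,\mu)}$.

\begin{proposition}\label{Quad}
If $4\mid\dim V$, then $\det(V)=1$. Otherwise $\det(V)=\epsilon(\lambda)\epsilon(\mu)$.
\end{proposition}
\begin{proof}
For even $k$ we have $v([k]_q)=v(k)+v(q+1)-1$, so \eqref{Deg} yields
\[ v(\dim V_\lambda)=v(f_\lambda)+(v(q+1)-1)\,c_1(\lambda). \]
In particular $\dim V_\lambda\equiv f_\lambda\pmod 2$.

First let $V=V_\lambda$. Then $V^U=S_\lambda$, so $\disc(V)=(-1)^{f_\lambda/2}\epsilon(\lambda)$ by \eqref{Cond} and Proposition \ref{Hecke}. This is the claim if $\dim V\equiv f_\lambda\pmod4$. Otherwise $4\mid\dim V$ and $v(f_\lambda)=c_1(\lambda)=1$. Then the $2$-core of $\lambda$ is $(2,1)$, so $\epsilon(\lambda)=-1$ and $\det(V)=\disc(V)=1$.

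In general, the quadratic space $V$ is an orthogonal sum of copies of $V_\lambda\otimes V_\mu$. If both factors have odd dimension, the number of copies is even and $\det(V)=1=\epsilon(\lambda)\epsilon(\mu)$. Otherwise apply Lemma \ref{Basic}(iii) and the unipotent case to a factor of even dimension.
\end{proof}

\subsection{Even characteristic}
Let $q$ be even. Then all $G_n$-modules are defined over $F_0$, and we work over this field. Fix a non-trivial homomorphism $\psi:\F_q\to\{\pm1\}$. A \textit{Whittaker vector} is a vector on which each $u\in U$ acts by $\psi(\sum_i u_{i,i+1})$, and likewise for a product of general linear groups. A simple module has at most one line of Whittaker vectors. It has one precisely when all $\lambda_\sigma$ are columns, and it is then called \textit{generic} \cite{Zelevinsky}.

For $1\leq j\leq n$, the \textit{derivative} $V^{(j)}$ of a $G_n$-module $V$ is the $G_{n-j}$-module of those vectors that are fixed by the unipotent radical of the standard parabolic subgroup of type $(n-j,j)$ and are Whittaker vectors for $G_j$. Suppose that $V=\prod V(\sigma,\lambda_\sigma)$. By Frobenius reciprocity and Pieri's rule, the constituents of $V^{(j)}$ arise by removing at most one box from each row of each $\lambda_\sigma$.

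For a composition $\alpha$ of $n$, let $P=LN$ be the standard parabolic subgroup of type $\alpha$, and let $V_\alpha$ be the space of Whittaker vectors for $L$ in $V^N$. The next lemma is the usual restriction to the mirabolic subgroup \cite[\S13]{Zelevinsky}, with the form taken into account.

\begin{lemma}\label{Mira}
Let $V$ be an orthogonal $G_n$-module. As a quadratic space, $V$ is an orthogonal sum of copies of $V^{(1)},\dots,V^{(n)}$. It is also the orthogonal sum over all $\alpha$ of $r_\alpha$ copies of $V_\alpha$, where $r_\alpha=\prod(q^i-1)$, taken over those $0<i<n$ that are not partial sums of $\alpha$.
\end{lemma}
\begin{proof}
The mirabolic subgroup is $\F_q^{n-1}\rtimes G_{n-1}$. The characters of $\F_q^{n-1}$ take the values $\pm1$, so their eigenspaces are mutually orthogonal. The trivial character gives $V^{(1)}$. The other $q^{n-1}-1$ characters are permuted transitively by $G_{n-1}$, with stabilizer the mirabolic subgroup of $G_{n-1}$. Repeating the argument, we find $\prod_{n-j<i<n}(q^i-1)$ copies of $V^{(j)}$. The second statement follows from this by induction.
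\end{proof}

\begin{lemma}\label{Angle}
Let $V$ be a generic self-dual simple $G_n$-module with form $\beta$, and let $\pi$ be a self-dual simple $L$-submodule of $V^N$. Let $x\in V$ and $y\in\pi$ be non-zero Whittaker vectors for $G_n$ and $L$, respectively. Then, up to a non-zero square,
\[ \beta(x,x)\,\beta(y,y)=\frac{[G_n:P]\dim\pi}{|N|\dim V}. \]
\end{lemma}
\begin{proof}
By the Littlewood--Richardson rule, $V^N$ is a multiplicity-free sum of generic modules, and $V$ is the only generic constituent of $\mathrm{Ind}_P^{G_n}(\pi)$. Let $N^-$ be the opposite unipotent radical. The permutation matrix reversing the order of the blocks conjugates $U$ to $(U\cap L)N^-$. Translating $x$ by it, we may assume that $x$ is an eigenvector of this group for a character $\psi'$ which restricts to the Whittaker character of $U\cap L$.

Let $e_L$ and $e^-$ be the idempotents of the restrictions of $\psi'$ to $U\cap L$ and to $N^-$. Let $e_N$ be the average over $N$, and let $e_\pi$ be the central idempotent of $\pi$. The idempotents $e':=e^-e_L$ and $e:=e_Le_\pi e_N$ are self-adjoint. On $V$ they are the orthogonal projections onto the lines of $x$ and $y$. Hence these lines are non-degenerate and
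\[ \mathrm{tr}_V(e'e)=\frac{\beta(x,y)^2}{\beta(x,x)\,\beta(y,y)}. \]
On any other simple module, $e$ or $e'$ vanishes. By the character of the regular module, $\dim V\cdot\mathrm{tr}_V(e'e)$ is therefore $|G_n|$ times the coefficient of $1$ in $e'e=e^-(e_Le_\pi)e_N$. The multiplication map $N^-\times L\times N\to G_n$ is injective, so this coefficient is $|N|^{-2}\dim\pi/|L|$. The lemma follows.
\end{proof}

\begin{proposition}\label{Even}
If $q$ is even, every self-dual simple $G_n$-module $V$ of even dimension has $\disc(V)=1$.
\end{proposition}
\begin{proof}
We use induction on $n$. By \eqref{Deg}, a simple module has odd dimension exactly when each $\lambda_\sigma$ has at most one row. The module $V$ is a product of self-dual modules of the form
\[ Y_\lambda:=\begin{cases}V(\sigma,\lambda),&\text{if }\sigma\cong\sigma^*,\\ V(\sigma,\lambda)\times V(\sigma^*,\lambda),&\text{otherwise.}\end{cases} \]
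If there are several factors, we apply the induction hypothesis to one of even dimension and use Lemma \ref{Basic}(iii). So we may fix $\sigma$ and assume that $V=Y_\lambda$, where $\lambda\vdash k$ and $\lambda\neq(k)$.

Suppose that $\lambda$ is not a hook. Then $\lambda_2\geq2$, so all constituents of all derivatives of $V$ have even dimension. Each derivative is an orthogonal sum of a hyperbolic space and of self-dual simple modules. The induction hypothesis and Lemma \ref{Mira} give $\disc(V)=1$.

For $2\leq a<k$, the module $Y_{(1^a)}\times Y_{(k-a)}$ has trivial discriminant, again by induction and Lemma \ref{Basic}(iii). Its self-dual constituents are $Y_{(k-a+1,1^{a-1})}$ and $Y_{(k-a,1^a)}$, each occurring once, so these two have the same discriminant. It thus suffices to treat a single hook $\lambda\neq(k)$. Write $n=km$.

If $q^m=2$, then $\sigma$ is trivial. The module $Y_{(k-1,1)}$ is the complement of the all-one vector in a permutation module of dimension $2^k-1$. Its discriminant is $1-2^k\equiv1\pmod4$.

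If $q^m\geq4$, we take the generic module $V=Y_{(1^k)}$. The constituents of $V^N$ that are not self-dual contribute hyperbolic planes to $V_\alpha$. There is a self-dual constituent precisely when $\alpha=(mk_1,\dots,mk_r)$ for a composition $(k_1,\dots,k_r)$ of $k$. It is then the outer product of the $Y_{(1^{k_i})}$. Let $b$ be the Gaussian multinomial coefficient of $(k_1,\dots,k_r)$ evaluated at $Q_\sigma$, and put $t:=\sum_{i<j}k_ik_j$. We have $|N|=q^{m^2t}$. By \eqref{Deg}, the quotient in Lemma \ref{Angle} equals
\[ b\,q^{-m(m+1)t}\quad\text{if }\sigma\cong\sigma^*,\qquad b^2q^{-m(m+1)t}\quad\text{otherwise.} \]
In the first case $Q_\sigma=q^m$, so $b\equiv1\pmod4$. In both cases the quotient is a square in $F_0$. By Lemma \ref{Mira}, $V$ is the orthogonal sum of a hyperbolic space and of
\[ \sum_{(k_1,\dots,k_r)}r_{(mk_1,\dots,mk_r)}=\prod_{0<j<k}q^{mj}\prod_{0<i<n,\ m\nmid i}(q^i-1) \]
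isometric lines. This number is divisible by $4$, so $\disc(V)=1$.
\end{proof}

\subsection{The main theorem}
The conclusions of Cases 1--3 and of Proposition \ref{Even} do not depend on the chosen embedding. Together they prove the following.

\begin{theorem}\label{Main}
Let $q$ be any prime power and let $\chi\in\Irr^+(\GL_n(q))$. If $4\mid\chi(1)$, then $\det(\chi)\equiv1\pmod4$. If $\chi(1)\equiv2\pmod4$, then $\det(\chi)$ is congruent modulo $4$ to
\begin{enumerate}[label=(\roman*)]
\item $\epsilon(\lambda)\epsilon(\mu)$, if $q$ is odd and $\chi=\chi_{(\lambda,\mu)}$;
\item $1$, if $q$ is odd and $\chi$ lies in the principal series of a character of order $2^r\geq4$;
\item $-1$, in all other cases.
\end{enumerate}
\end{theorem}

In (i) and (ii), the field $K=\Q(\chi)$ is a real subfield of a $2$-power cyclotomic field, so $K(\sqrt{-1})/K$ is ramified at $2$. Hence $K(\sqrt{\disc(\chi)})/K$ is ramified at a dyadic prime exactly when $\chi(1)\equiv2\pmod4$ and the sign above is $+1$.

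\begin{example}
No divisibility of $\chi(1)$ by a power of $2$ fixes $\det(\chi)$ modulo $8$. Let $r\geq3$, and choose a prime $q$ with $q\equiv1\pmod3$ and $q\equiv-1\pmod{2^r}$. If $\eta$ is a cubic character of $\F_q^\times$, the character of $\eta\times\eta^{-1}$ is rational of degree $q+1$. The space $V^U$ and its complement have determinants $3$ and $q$, so $\det(\chi)=3q\equiv5\pmod8$. On the other hand, the unipotent character of $\GL_3(q)$ of degree $q(q+1)$ has determinant $q^2+q+1\equiv1\pmod8$.
\end{example}

\begin{theorem}\label{SL}
The groups $\SL_n(q)$ satisfy \textup{(S)} for all $n$ and $q$.
\end{theorem}
\begin{proof}
Let $V$ afford $\chi\in\Irr^+(\SL_n(q))$ over $F_0(\chi)$. If $q$ is even, the cyclic group $\GL_n(q)/\SL_n(q)$ has odd order. So an odd number of irreducible characters lie above $\chi$, and one of them is real. Its module is the orthogonal sum of an odd number of translates of $V$. Proposition \ref{Even} gives $\disc(V)=1$.

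Let $q$ be odd. By Cases 1 and 2 we may assume that $|\theta|\leq2$. Then $\theta$ extends to a character of order at most $2$ of the diagonal subgroup of $\GL_n(q)$, so $\chi$ lies below some $\chi_{(\lambda,\mu)}$. If $\lambda\neq\mu$, no non-trivial linear character stabilizes $\chi_{(\lambda,\mu)}$. It therefore restricts irreducibly, and Theorem \ref{Main} applies.

Now let $\lambda=\mu\vdash k$, so that $n=2k$. The module $W=V(\sgn,\lambda)\times V_\lambda$ restricts to $V\perp gV$, where $g=\mathrm{diag}(1,\dots,1,\zeta)$ and $\zeta$ generates $\F_q^\times$. As an induced module, $W$ is an orthogonal sum indexed by the $k$-dimensional subspaces of $\F_q^n$. The orbits of $U$ on these are the Schubert cells $C_I$, for the $k$-subsets $I\subseteq\{1,\dots,n\}$. The $U$-fixed vectors supported on $C_I$ form the space $\langle|C_I|\rangle\otimes S_\lambda\otimes S_\lambda$, on which $\mathrm{diag}(t_1,\dots,t_n)$ acts by $\prod_{i\in I}\sgn(t_i)$.

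So $g$ acts as an involution on $W^U$, and $x\mapsto x+gx$ is a similarity from $V^U$ onto its fixed space. This fixed space is $Z\otimes S_\lambda\otimes S_\lambda$, where $Z$ is the diagonal form with entries $|C_I|$ for $n\notin I$. If $f_\lambda$ is even, it follows that $\disc(V)=1$.

Let $f_\lambda$ be odd. Then $\dim Z$ is even. The entries of $Z$ add up to the Gaussian binomial coefficient $b=\binom{2k-1}{k}_q$. Over $F_0$ each entry may be replaced by its residue $\pm1$ modulo $4$. Hence
\[ \disc(V)=\disc(Z)=(-1)^{b/2},\qquad \dim V=\frac{q^k+1}{2}\,b\,(\dim V_\lambda)^2 . \]
If $q^k\equiv1\pmod4$, this gives $\det(V)=1$.

The case $q^k\equiv3\pmod4$ does not occur. In that case the matrix $w=\left(\begin{smallmatrix}0&-1_k\\1_k&0\end{smallmatrix}\right)$ would act on $V$ with square $\sgn(-1)^k=-1$. So $e_Uwe_U$ would be skew-adjoint on $V^U$, where $e_U$ is the average over $U$. This element is invertible in the Hecke algebra of $U$, see \cite{Yokonuma}. It preserves the $T$-eigenspace of $V^U$ belonging to $I=\{1,\dots,k\}$, since $I$ and its complement give the same character of $T$. That space is non-degenerate of odd dimension $f_\lambda^2$, which contradicts Lemma \ref{Basic}(i).
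\end{proof}

\section{On a refinement of Parker's conjecture}
We now turn to arbitrary finite groups.

\begin{definition}
A quadratic space $X$ of even dimension is \textit{admissible} if $\det(X)=\epsilon^{\dim X/2}$ for some $\epsilon\in\{\pm1\}$.
\end{definition}
So (S) says that for each embedding, the module over $F_0(\chi)$ affording any $\chi\in\Irr^+(G)$ is admissible. Admissibility is preserved by field extensions and, by Lemma \ref{Basic}(iii), by tensoring with any quadratic space. It is also preserved by composing the form with the trace of a finite extension, since in even dimension this replaces the determinant by its norm. A tensor product of two alternating forms is hyperbolic. It follows that (S) passes to direct products, and it clearly passes to quotients.

We use the following theorem of Isaacs, Liebeck, Navarro and Tiep \cite{ILNT}, which depends on the classification of finite simple groups: \textit{if $\theta$ is an irreducible character of odd degree, then $\sqrt{-1}\in\Q(\theta)$ or $\Q(\theta)$ lies in a cyclotomic field of odd conductor.}

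\begin{proposition}\label{Up}
Let $N$ be a normal subgroup of $G$. Assume that \textup{(S)} holds for $N$ and for every central extension of a section of $G/N$ by a group of order at most $2$. Then \textup{(S)} holds for $G$.
\end{proposition}
\begin{proof}
Let $V$ afford $\chi\in\Irr^+(G)$ over $F=F_0(\chi)$. The isotypic components of the $FN$-module $V$ are permuted transitively by $G$. If they are not self-dual, then $V$ is hyperbolic. Otherwise they are mutually orthogonal and isometric, and if their number is even, then $\det(V)=1$. So we may assume that their number is odd. A component $X$ then has even dimension, and it suffices to show that $X$ is admissible.

Let $\theta\in\Irr(N)$ occur in $X$. The center of $FN$ acts on $X$ through the field $L=F(\theta)$. Taking adjoints induces an $F$-automorphism of $L$, which is complex conjugation on $\Q(\theta)$.

Suppose that $\theta$ is not real. Then $L$ contains a skew-adjoint element $z\neq0$, and $\det(X)=N_{L/F}(z)^{\dim_LX}$. This is a square if $\theta(1)$ is even. Let $\theta(1)$ be odd. As the automorphism is non-trivial on $\Q(\theta)$, this field is not contained in $F_0$. So $\sqrt{-1}\in\Q(\theta)$ by \cite{ILNT}, and the choice $z=\sqrt{-1}$ gives $\det(X)=1$.

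Suppose that $\theta$ is real. Then the form on $X$ is the trace of an invariant $L$-bilinear form. The latter is a tensor product form on $X=Y\otimes_LY'$, where $Y$ affords $\theta$ and $N$ acts trivially on $Y'$. If $Y$ is symplectic, then $X$ is hyperbolic. If $\theta\in\Irr^+(N)$, then $Y$ is admissible, and hence so is $X$.

There remains the case that $\theta$ is real of odd degree. Then $L=F$ by \cite{ILNT}, and $X$ is an absolutely simple module for the inertia group $I$ of $\theta$. Each $g\in I$ acts as $A_g\otimes B_g$, with $A_g$ a similitude of $Y$. Since $\dim Y$ is odd, there is a unique such factorization with $A_g\in\mathrm{SO}(Y)$. So $g\mapsto B_g$ is an absolutely irreducible orthogonal representation of $I$ of even degree, which maps $N$ into $\{\pm1\}$. Its image satisfies (S) by hypothesis. Thus $Y'$ is admissible, and so is $X$.
\end{proof}

\begin{theorem}\label{Red}
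A finite group $G$ satisfies \textup{(S)} provided that \textup{(S)} holds for every quasisimple group $E$ such that $|Z(E)|\leq2$ and $E/Z(E)$ is a section of $G$. In particular, every solvable group satisfies \textup{(S)}.
\end{theorem}
\begin{proof}
We use induction on $|G|$. It is enough to consider a faithful $\chi\in\Irr^+(G)$, so that $Z:=Z(G)$ has order at most $2$. Let $N/Z$ be a minimal normal subgroup of $G/Z$. Normal subgroups of order $2$ are central, so $|N|>2$. The central extensions in Proposition \ref{Up} are therefore smaller than $G$, and they satisfy (S) by induction. It remains to check (S) for $N$.

If $N$ is abelian, then $\Irr^+(N)$ is empty. If $N$ is solvable and non-abelian, then $N/Z$ is an elementary abelian $2$-group and $N$ has an element $g$ of order $4$. Its square generates $N'=Z$ and acts as $-1$ in every non-linear irreducible representation. So Lemma \ref{Basic}(i) applies with $z=g$. If $N$ is not solvable, it is a quotient of a direct product of $Z$ and of quasisimple groups as in the statement.
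\end{proof}

Combining Theorems \ref{Sym}, \ref{Main}, \ref{SL} and \ref{Red} with Proposition \ref{Up}, we arrive at the following.

\begin{theorem}
Let $G$ be a finite group with a normal subgroup $N$ such that $G/N$ is solvable. Assume that $N$ is a quotient of a direct product of general linear groups, special linear groups and symmetric groups. Then $G$ satisfies \textup{(S)}. In particular, every $\chi\in\Irr^+(G)$ has odd determinant, and $\det(\chi)\equiv1\pmod4$ whenever $4\mid\chi(1)$.
\end{theorem}

This includes all almost simple groups with socle $\mathrm{PSL}_n(q)$. We leave open whether (S) holds for the remaining quasisimple groups.

\begin{thebibliography}{99}
\bibitem{BraunNebe} O. Braun and G. Nebe, \textit{The orthogonal character table of $\SL_2(q)$}, J. Algebra 486 (2017), 64--79.
\bibitem{Green} J. A. Green, \textit{The characters of the finite general linear groups}, Trans. Amer. Math. Soc. 80 (1955), 402--447.
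\bibitem{HoyerSym} L. Hoyer, \textit{On the Gram determinants of the Specht modules}, arXiv:2411.04021.
\bibitem{HoyerGL} L. Hoyer, \textit{Orthogonal determinants of $\GL_n(q)$}, arXiv:2412.10797.
\bibitem{HoyerNebe} L. Hoyer and G. Nebe, \textit{Orthogonal determinants of $\SL_3(q)$ and $\mathrm{SU}_3(q)$}, arXiv:2308.09577.
\bibitem{ILNT} I. M. Isaacs, M. W. Liebeck, G. Navarro and P. H. Tiep, \textit{Fields of values of odd-degree irreducible characters}, Adv. Math. 354 (2019), 106757.
\bibitem{JamesKerber} G. James and A. Kerber, \textit{The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.
\bibitem{JamesMurphy} G. D. James and G. E. Murphy, \textit{The determinant of the Gram matrix for a Specht module}, J. Algebra 59 (1979), 222--235.
\bibitem{NebeDet} G. Nebe, \textit{Orthogonal determinants of characters}, Arch. Math. 119 (2022), 19--26.
\bibitem{NebeDisc} G. Nebe, \textit{On orthogonal discriminants of characters}, Albanian J. Math. 16 (2022), 41--49.
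\bibitem{NebeParker} G. Nebe and R. Parker, \textit{Orthogonal stability}, J. Algebra 614 (2023), 362--391.
\bibitem{OMeara} O. T. O'Meara, \textit{Introduction to Quadratic Forms}, Springer, 1963.
\bibitem{Serre} J.-P. Serre, \textit{Local Fields}, Springer, 1979.
\bibitem{Yokonuma} T. Yokonuma, \textit{Sur la structure des anneaux de Hecke d'un groupe de Chevalley fini}, C. R. Acad. Sci. Paris S\'er. A 264 (1967), 344--347.
\bibitem{Zelevinsky} A. V. Zelevinsky, \textit{Representations of Finite Classical Groups: A Hopf Algebra Approach}, Lecture Notes in Math. 869, Springer, 1981.
\end{thebibliography}
\end{document}
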